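\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\Tr}{\mathcal T}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[A short proof of boundary spectral inequalities]{A short proof of boundary spectral inequalities and heat observability from measurable sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Boundary spectral inequality; measurable observation set; heat equation; doubling index.}

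\begin{abstract}
Let $(\M,g)$ be a compact connected $W^{2,\infty}$ manifold with boundary and with a Lipschitz metric. Chen, Liu and Liu proved Dirichlet and Neumann spectral inequalities from measurable subsets of $\partial\M\times(-s_0,s_0)$, and deduced boundary observability of the heat equation from measurable sets. We give a short proof of these theorems. It uses no earlier result on continuation from measurable sets: apart from interior regularity, the elliptic inputs are the classical three-ball, doubling and Cauchy stability estimates. One stopping-time argument bounds the integral of the logarithm of the boundary trace, for both boundary conditions at once. The spectral inequalities then follow from Jensen's inequality, with constants that depend on the observation set only through its measure. The same bound, taken at a complex time, gives observability with an $L^1$ observation and without a frequency decomposition.
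\end{abstract}

\maketitle

\section{Introduction}

A spectral inequality bounds a sum of eigenfunctions with eigenvalues at most $\Lambda$ by an observation of that sum, at the cost of a factor $e^{C\sqrt\Lambda}$. For open observation sets, such bounds and their use in control theory go back to Lebeau and Robbiano \cite{LR}. Apraiz, Escauriaza, Wang and Zhang \cite{AEWZ} observed the heat equation from measurable subsets of an analytic piece of the boundary. Chen, Liu and Liu \cite{CLL} replaced analyticity by $W^{2,\infty}$ regularity. Their theorems are the subject of this paper.

The proof in \cite{CLL} starts from the boundary continuation theorem of Burq and Zuily \cite{BZ} and the interior spectral inequality of Burq and Moyano \cite{BM}. Both are deduced from the theorem of Logunov and Malinnikova on propagation of smallness for gradients \cite[Theorem~5.1]{LM1}. That theorem in turn uses Logunov's count of cubes with large doubling index \cite{Lo} and the critical set estimates of Cheeger, Naber and Valtorta \cite{CNV}. In the Neumann case, \cite{CLL} must also recover a gradient from values on a measurable set. Li, Li and Zhou \cite{LLZ} follow the same route in the Dirichlet case and reach certain sets of measure zero, which we do not treat.

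For sets of positive measure this machinery can be avoided. The proof below makes three simplifications.

\begin{enumerate}
\item[(i)]
The passage from open to measurable sets is proved directly, by one lemma on subdividing a boundary cube and the summation of a geometric series (Lemma~\ref{lem:child} and Proposition~\ref{prop:local}).

\item[(ii)]
The argument is run on the Cauchy data $\abs w+\abs{\partial_\nu w}$. Under either boundary condition this is exactly the observed quantity, so the two cases have one proof.

\item[(iii)]
The conclusion is a bound for a logarithmic integral over the whole boundary. The observation set enters only afterwards, through Jensen's inequality. For the heat equation this removes the selection of time windows and fibers, the propagation lemmas for real-analytic functions, and the splitting and optimization in frequency.
\end{enumerate}

Several ideas are borrowed. The two alternatives in Lemma~\ref{lem:child} are versions of the two hyperplane lemmas of Logunov, Malinnikova, Nadirashvili and Nazarov \cite{LMNN}, the first of which originates in \cite{Lo}. The maximal doubling index and its iteration come from \cite{Lo,LM1}. Tolsa \cite{To} averaged the index over nested boundary cubes to prove qualitative uniqueness. The closest precedent for Proposition~\ref{prop:local} is the work of Cai, Jeznach, Pacati and Puliatti \cite{CJPP}. They sum the expected index along chains of cubes to propagate smallness for harmonic functions with Dirichlet conditions in $C^1$ domains, and they remark that the iteration of \cite{LM1} can be adapted to smoother domains. In our setting a single choice of subcube gives both alternatives, and discarding the finished cubes makes the sum over all generations converge. The coordinates and the reflection in Lemma~\ref{lem:chart} are those of \cite{BM,BZ,CLL}. The power series in \eqref{eq:series} appears, at real times and with a frequency cutoff, in \cite{CLL}. The geometric sequence of times is taken from \cite{PW,AEWZ}.

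Let $(\M,g)$ be a compact connected $W^{2,\infty}$ manifold of dimension $n$ with $\partial\M\ne\emptyset$. In each chart, $g$ is Lipschitz and uniformly positive definite. We write $\norm{\cdot}$ for the norm of $L^2(\M)$, $dS_g$ for the boundary measure and $\nu_g$ for the outer unit normal. Let $A_D$ and $A_N$ be the nonnegative Dirichlet and Neumann Laplacians, with orthonormal eigenpairs $(\lambda_j,\phi_j)$ and $(\mu_j,\psi_j)$. Fix $s_0>0$, put $\Sigma_s=\partial\M\times(-s_0,s_0)$, and for $\Lambda\ge1$ let
\begin{align*}
 U_\Lambda(x,s)&=\sum_{\lambda_j\le\Lambda}a_j\phi_j(x)\cosh(\sqrt{\lambda_j}s),\\
 W_\Lambda(x,s)&=\sum_{\mu_j\le\Lambda}b_j\psi_j(x)\cosh(\sqrt{\mu_j}s).
\end{align*}
On a boundary cylinder, integrals and the measure $\abs J$ refer to $dS_g\,ds$ or $dS_g\,dt$.

\begin{theorem}\label{thm:dir}
There is $C=C(\M,g,s_0)$ such that, for all measurable $J\subset\Sigma_s$ with $\abs J>0$, all $\Lambda\ge1$ and all coefficients $a_j$,
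\[
 \sum_{\lambda_j\le\Lambda}\abs{a_j}^2
 \le e^{C\sqrt\Lambda/\abs J}\int_J\abs{\partial_{\nu_g}U_\Lambda}^2 .
\]
\end{theorem}

\begin{theorem}\label{thm:neu}
There is $C=C(\M,g,s_0)$ such that, for all measurable $J\subset\Sigma_s$ with $\abs J>0$, all $\Lambda\ge1$ and all coefficients $b_j$,
\[
 \sum_{\mu_j\le\Lambda}\abs{b_j}^2
 \le e^{C\sqrt\Lambda/\abs J}\int_J\abs{W_\Lambda}^2 .
\]
\end{theorem}

These are Theorems 1.1 and 1.2 of \cite{CLL}, with the dependence on $J$ made explicit. From now on $(A,\Tr)$ denotes either of the pairs
\[
 A=A_D,\quad \Tr v=\partial_{\nu_g}v
 \qquad\text{or}\qquad
 A=A_N,\quad \Tr v=v|_{\partial\M}.
\]

\begin{theorem}\label{thm:heat}
Let $J\subset\partial\M\times(0,T)$ be measurable with $\abs J>0$. There is $C=C(\M,g,T,J)$ such that, for all $u_0\in L^2(\M)$, the solution $u(t)=e^{-tA}u_0$ of the heat equation satisfies
\begin{equation}\label{eq:obs}
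 \norm{u(T)}\le C\int_J\abs{\Tr u}.
\end{equation}
\end{theorem}

By the Cauchy--Schwarz inequality, the Dirichlet case contains the $L^2$ estimate of \cite[Theorem~1.3]{CLL}. The Neumann case is indicated, but not carried out, in the last remark of that paper.

The proof also localizes. Suppose that $\M$ is only a Lipschitz manifold. Call $x\in\partial\M$ \emph{regular} if it has a boundary chart in which the metric is Lipschitz. This holds if, in a chart with Lipschitz metric, the boundary is a $W^{2,\infty}$ graph near $x$. Let $P_\Lambda$ be the spectral projector of $A_D$ on $[0,\Lambda]$. As in \cite{CLL}, assume that each nonempty open $\omega\Subset\M\setminus\partial\M$ admits $C_\omega\ge1$ with
\begin{equation}\label{eq:LR}
 \norm{P_\Lambda f}\le C_\omega e^{C_\omega\sqrt\Lambda}\norm{P_\Lambda f}_{L^2(\omega)},
 \qquad \Lambda\ge1,\ f\in L^2(\M).
\end{equation}

\begin{theorem}\label{thm:loc}
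Let $\M$ be a compact connected Lipschitz manifold with boundary, with a uniformly elliptic metric, satisfying \eqref{eq:LR}. Let $\Gamma_0\subset\partial\M$ consist of regular points. Then \eqref{eq:obs} holds in the Dirichlet case for every measurable $J\subset\Gamma_0\times(0,T)$ with $\abs J>0$.
\end{theorem}

This contains \cite[Theorem~1.4]{CLL}. The inverse problems in \cite{CLL} are applications of the observability inequality, and we do not revisit them.

\section{Proof of Theorems~\ref{thm:dir} and~\ref{thm:neu}: the two spectral inequalities}
\label{sec:spectral}

Lemma~\ref{lem:classical} lists the elliptic estimates that we quote. Lemma~\ref{lem:child} and Proposition~\ref{prop:local} are the core of the paper, and take place in a Euclidean ball. Lemma~\ref{lem:chart} and Proposition~\ref{prop:global} carry the result over to $\M$.

Let $d=n+1$, $B_r=B(0,r)\subset\R^d$ and $\Pi=\{y_d=0\}$. Let $w$ be a real weak solution of
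\begin{equation}\label{eq:pde}
 \dv(\mathbf a\nabla w)=0\quad\text{in }B_4,
\end{equation}
where $\mathbf a$ is symmetric, uniformly elliptic and Lipschitz. Up to the end of the proof of Proposition~\ref{prop:local}, constants depend only on $d$ and on the ellipticity and Lipschitz bounds, unless stated otherwise. Set
\begin{gather*}
 m(x,r)=\sup_{B(x,r)}\abs w,\qquad
 \beta(x,r)=1+\log\frac{m(x,2r)}{m(x,r)},\\
 h_r=\abs w+r\abs{\partial_dw}.
\end{gather*}
If $w\not\equiv0$, then $m(x,r)>0$ by unique continuation, and $\beta\ge1$.

\begin{lemma}[Classical estimates]\label{lem:classical}
Let $\abs x\le1/2$ and $0<r\le1$.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item We have $\norm w_{C^1(B_3)}\le C\norm w_{L^2(B_4)}$. For $y,z\in\overline{B(x,r)}$,
\begin{gather*}
 h_r(y)\le Cm(x,2r),\\
 \abs{h_r(y)-h_r(z)}\le C\bigl(\abs{y-z}/r\bigr)^{1/2}m(x,2r).
\end{gather*}
\item For $0<\varepsilon<1$ there are $C_\varepsilon$ and $\theta=\theta_\varepsilon\in(0,1)$ such that
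\[
 m(x,r)\le C_\varepsilon\, m(x,\varepsilon r)^{\theta}m(x,2r)^{1-\theta}.
\]
\item If $w\not\equiv0$, then $\beta(x,\rho)\le C\beta(x,r)$ for $0<\rho\le r$.
\item There is $\alpha\in(0,1)$ such that, if $x\in\Pi$,
\[
 m(x,r/4)\le C\Bigl(\sup_{\Pi\cap B(x,r)}h_r\Bigr)^{\alpha}m(x,2r)^{1-\alpha}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Rescaling $B(x,r)$ to the unit ball does not worsen the bounds on $\mathbf a$. Part (i) is the interior $C^{1,1/2}$ estimate \cite[Chapter~8]{GT}. Part (ii) is the three-ball inequality \cite[\S2.2]{LM2}. Part (iii) is the almost monotonicity of the doubling index, due to Garofalo and Lin \cite{GL}; see \cite[\S2.3]{LM2}. It is stated there for $4\rho<r<R_0$. The other radii are covered by (ii), which gives $\beta(x,\rho)\le C_\varepsilon\beta(x,r)$ for $\varepsilon r\le\rho\le r$.

Part (iv) is H\"older stability for the Cauchy problem with data on a full disk; see \cite[Lemma~4.3]{Lin}, \cite{ARRV} and \cite[Theorem~4.3]{Ga}. That result says that a solution bounded by $1$ in the upper half of $B_1$, with $\abs w+\abs{\nabla w}\le\varepsilon$ on $\Pi\cap B_{3/4}$, is bounded by $C\varepsilon^{\alpha}$ in the upper half of $B_{1/4}$. We apply it on both sides of $\Pi$. The tangential derivatives need no separate hypothesis. Indeed, let $\abs w\le1$ in $B_2$ and $\abs w\le\varepsilon\le1$ on $\Pi\cap B_1$. Difference quotients with step $\varepsilon^{2/3}/4$ and the $C^{1,1/2}$ estimate then bound them by $C\varepsilon^{1/3}$ on $\Pi\cap B_{3/4}$.
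\end{proof}

Assume $w\not\equiv0$. A \emph{cube} will be a closed $n$-dimensional cube in $\Pi$. Fix a cube $Q_0$ with center $0$ and diameter $1$. For a cube $Q\subset Q_0$ with center $x_Q$ and diameter $r$, put
\[
 m(Q)=m(x_Q,r),\qquad
 N(Q)=\sup\{\beta(x,\rho):x\in Q,\ 0<\rho\le r\}.
\]
Thus $1\le N(q)\le N(Q)$ when $q\subset Q$. Lemma~\ref{lem:classical}(iii) with $r=1$ gives
\begin{equation}\label{eq:top}
 N(Q_0)\le C\Bigl(1+\log\frac{m(0,3)}{m(0,1/2)}\Bigr).
\end{equation}
By the definition of $N(Q)$,
\begin{equation}\label{eq:down}
 m(x,2r)\le e^{(j+1)N(Q)}m(x,2^{-j}r),\qquad x\in Q,\ j\ge0.
\end{equation}
Given an integer $k$, the \emph{children} of $Q$ are the $2^{kn}$ equal cubes into which it divides.

\begin{lemma}\label{lem:child}
There are constants $k$ and $c_0>0$ such that every cube $Q\subset Q_0$ has a child $q$ with
\[
 N(q)\le\tfrac12N(Q)\qquad\text{or}\qquad \min_q h_1\ge c_0\,m(Q).
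\]
\end{lemma}

\begin{proof}
Let $r$ be the diameter of $Q$, $N=N(Q)$ and $m_*=m(x_Q,2r)$. The constants $C$, $C_1$, $C_2$ below do not depend on $k\ge2$. Choose $z\in Q$ where $h_r$ is largest, and a child $q$ containing $z$. Its diameter is $\delta=2^{-k}r$.

The cube $Q$ contains $\Pi\cap B(x_Q,\rho)$ with $\rho=r/(2\sqrt n)$. By \eqref{eq:down} and Lemma~\ref{lem:classical}(iv),
\[
 e^{-CN}m_*\le m(x_Q,\rho/4)\le Ch_r(z)^\alpha m_*^{1-\alpha}.
\]
Since $N\ge1$, this yields
\begin{equation}\label{eq:z}
 h_r(z)\ge e^{-C_1N}m_*.
\end{equation}

Let $x\in q$. Then $m(x,r)\le m_*$, and Lemma~\ref{lem:classical}(i) gives
\[
 h_r(z)\le2^kh_\delta(z)\le C2^km(x,2\delta).
\]
Together with \eqref{eq:z}, these bounds imply
\[
 \sum_{j=1}^{k-1}\beta(x,2^{-j}r)=k-1+\log\frac{m(x,r)}{m(x,2\delta)}\le C(N+k).
\]
By Lemma~\ref{lem:classical}(iii), each of the $k-1$ terms is at least $C^{-1}\beta(x,t)$, for any $t\le\delta$. Hence
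\[
 N(q)\le C_2\,(1+N/k).
\]

Take $k\ge4C_2$. If $N\ge4C_2$, then $N(q)\le N/2$. If $N<4C_2$, then \eqref{eq:z} and the H\"older bound in Lemma~\ref{lem:classical}(i) give
\[
 h_1\ge h_r\ge\bigl(e^{-4C_1C_2}-C2^{-k/2}\bigr)m_*\quad\text{on }q.
\]
For $k$ large this is at least $c_0m(Q)$, with $c_0=\frac12e^{-4C_1C_2}$.
\end{proof}

\begin{proposition}\label{prop:local}
Every solution $w\not\equiv0$ of \eqref{eq:pde} satisfies
\[
 \int_{Q_0}\log^+\frac{m(0,1/2)}{\abs w+\abs{\partial_dw}}
 \le C\Bigl(1+\log\frac{m(0,3)}{m(0,1/2)}\Bigr).
\]
\end{proposition}

\begin{proof}
Let $\mathcal F_0=\{Q_0\}$. To form $\mathcal F_{j+1}$, take the children of each $Q\in\mathcal F_j$ and discard those on which $h_1\ge c_0m(Q)$ everywhere. No child has a larger index than its parent. By Lemma~\ref{lem:child}, at least one child is discarded or has at most half the index. Therefore
\[
 \sum_{q\in\mathcal F_{j+1}}\abs qN(q)\le\bigl(1-2^{-kn-1}\bigr)\sum_{Q\in\mathcal F_j}\abs QN(Q).
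\]
Summing the geometric series, we find that
\[
 Z=\sum_{j\ge0}\sum_{Q\in\mathcal F_j}N(Q)\mathbf 1_Q
 \qquad\text{satisfies}\qquad
 \int_{Q_0}Z\le CN(Q_0).
\]

Let $x\in Q_0$ with $Z(x)<\infty$. Since $N\ge1$, there is a last $j$ for which $x$ lies in some $Q_j\in\mathcal F_j$. A child of $Q_j$ containing $x$ has been discarded, so $h_1(x)\ge c_0m(Q_j)$. Let $Q_0\supset Q_1\supset\dots\supset Q_j$ be the chain of ancestors of $Q_j$. Applying \eqref{eq:down} in $Q_i$ at the center of $Q_{i+1}$ gives $m(Q_i)\le e^{(k+1)N(Q_i)}m(Q_{i+1})$. Thus
\[
 h_1(x)\ge c_0e^{-(k+1)Z(x)}m(Q_0)\ge c_0e^{-(k+1)Z(x)}m(0,1/2).
\]
Take logarithms, integrate, and use \eqref{eq:top}.
\end{proof}

We return to $\M$. Fix $s_1>s_0$ and put $X=\M\times(-s_1,s_1)$. Let $\mathcal H$ be the Hilbert space of those $v\in L^2(\M)$ for which
\[
 \norm v_*=\bigl\lVert\cosh(s_1\sqrt A)v\bigr\rVert<\infty.
\]
For $v\in\mathcal H$ let $V(\cdot,s)=\cosh(s\sqrt A)v$. For $\abs s<s_1$ this is a smooth function of $s$ with values in $D(A)$, with $\partial_s^2V=AV$ and $\norm{V(\cdot,s)}\le\norm v_*$. Constants may now depend on $\M,g,s_0,s_1$ and on the chosen charts, but never on $v$.

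\begin{lemma}\label{lem:chart}
For each $p\in X$ there are a continuous map $\chi_p:B_4\to X$ with $\chi_p(0)=p$ and a matrix $\mathbf a$ as in \eqref{eq:pde} such that, for every real $v\in\mathcal H$, some solution $w$ of \eqref{eq:pde} satisfies
\[
 \abs w=\abs V\circ\chi_p,\qquad \norm w_{C^1(B_3)}\le C\norm v_*.
\]
If $p$ is an interior point, $\chi_p$ is a chart. If $p\in\partial X$, then $\chi_p$ is even in $y_d$, it is a boundary chart on $\{y_d\ge0\}$, and
\begin{equation}\label{eq:trace}
 \abs w+\abs{\partial_dw}\asymp\abs{\Tr V}\circ\chi_p\quad\text{on }\Pi\cap B_4.
\end{equation}
\end{lemma}

\begin{proof}
In product coordinates, $V$ solves $\dv(\mathbf a\nabla V)=0$ with $\mathbf a=\sqrt{\det g}\,(g^{-1}\oplus1)$. For an interior point it suffices to translate, dilate and use Lemma~\ref{lem:classical}(i).

For a boundary point, start from a chart in which $\M=\{x_n\ge0\}$. We first arrange that $g_{in}=0$ on the boundary for $i<n$; there is nothing to do if $n=1$. The vector $(\xi(x'),1)$ with $\xi_i=(g^{in}/g^{nn})(x',0)$ is normal to the boundary, and $\xi$ is Lipschitz. Take $\eta\in C_c^\infty(\R^{n-1})$ with integral $1$ and set
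\[
 \Psi(x',t)=t\int\eta(z)\,\xi(x'-tz)\dd z .
\]
Integration by parts gives
\begin{align*}
 \partial_{x_i}\Psi&=\int\partial_i\eta(z)\,\xi(x'-tz)\dd z,\\
 \partial_t\Psi&=\int\bigl(\eta-\dv(z\eta)\bigr)(z)\,\xi(x'-tz)\dd z .
\end{align*}
These derivatives are Lipschitz, and at $t=0$ they equal $0$ and $\xi$. So $(x',t)\mapsto(x'+\Psi,t)$ is a local $W^{2,\infty}$ change of coordinates that preserves the half-space and makes $\partial_t$ normal on the boundary. The metric stays Lipschitz.

Use the variables $y=(x',s,t)$, translated and dilated so that $p=0$ and the chart covers the closure of the upper half-ball $B_4^+$. Then $\mathbf a_{id}=0$ on $\Pi$ for $i<d$. If $R$ is the reflection in $\Pi$, the extension $\mathbf a(Ry)=R\mathbf a(y)R$ is therefore Lipschitz. Put $\chi_p(Ry)=\chi_p(y)$. Let $w$ be the odd extension of $V$ in the Dirichlet case and the even extension in the Neumann case. Then $w\in H^1(B_4)$, and for $\varphi\in C_c^\infty(B_4)$,
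\[
 \int_{B_4}\mathbf a\nabla w\cdot\nabla\varphi
 =\int_{B_4^+}\mathbf a\nabla w\cdot\nabla(\varphi\mp\varphi\circ R)=0,
\]
because $\varphi\mp\varphi\circ R$ is an admissible test function for the respective boundary condition. Lemma~\ref{lem:classical}(i) gives the $C^1$ bound. On $\Pi$ we have $w=0$ if $w$ is odd and $\partial_dw=0$ if $w$ is even, which proves \eqref{eq:trace}.
\end{proof}

By compactness and linearity, $\Tr V$ is continuous and
\begin{equation}\label{eq:sup}
 \sup_{\Sigma_s}\abs{\Tr V}\le C\norm v_*
\end{equation}
for all $v\in\mathcal H$, real or complex. The next estimate is the matching lower bound.

\begin{proposition}\label{prop:global}
Every nonzero $v\in\mathcal H$, real or complex, satisfies
\[
 \int_{\Sigma_s}\log^+\frac{\norm v}{\abs{\Tr V}}
 \le C\Bigl(1+\log\frac{\norm v_*}{\norm v}\Bigr).
\]
\end{proposition}

\begin{proof}
The real or the imaginary part of $v$ has norm at least $\norm v/2$, and passing to it increases neither $\norm v_*$ nor $\abs{\Tr V}$. So we may assume that $v$ is real and $\norm v_*=1$. Put $\N=1+\log(1/\norm v)\ge1$.

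For $p\in X$, the set $O_p=\chi_p(B_{1/2})$ is an open neighborhood of $p$ in $X$, and $m_p=\sup_{O_p}\abs V\le C$. If $O_{p'}$ meets $O_p$, then $\chi_{p'}$ maps some ball $B(x,\varepsilon)\subset B_{1/2}$ into $O_p$. Since $B_{1/2}\subset B(x,1)$, Lemma~\ref{lem:classical}(ii) gives $m_{p'}\le Cm_p^\theta$. As $X$ is connected, a finite chain of such steps gives the same bound for any pair $p,p'$, with $C$ and $\theta$ depending on the pair. Covering $\M\times\{0\}$ by finitely many sets $O_{p'}$, we obtain
\begin{equation}\label{eq:chain}
 \norm v\le Cm_p^{\theta},\qquad\text{and hence}\qquad m_p\ge e^{-C\N}.
\end{equation}

Now let $p\in\partial\M\times[-s_0,s_0]$. The corresponding solution $w$ has $m(0,1/2)=m_p$ and $m(0,3)\le C$. Since $\norm v\le1$, Proposition~\ref{prop:local}, \eqref{eq:trace} and \eqref{eq:chain} give
\[
 \int_{\chi_p(Q_0)}\log^+\frac{\norm v}{\abs{\Tr V}}
 \le C\N+C\int_{Q_0}\log^+\frac{m_p}{h_1}\le C\N .
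\]
Finitely many of the sets $\chi_p(Q_0)$ cover $\Sigma_s$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:dir} and~\ref{thm:neu}]
Take $s_1=s_0+1$. Let $v=\sum a_j\phi_j$ or $v=\sum b_j\psi_j$, so that $V=U_\Lambda$ or $V=W_\Lambda$. We may assume $v\ne0$. Since $\norm v_*\le e^{s_1\sqrt\Lambda}\norm v$, Jensen's inequality and Proposition~\ref{prop:global} give
\[
 \frac1{\abs J}\int_J\abs{\Tr V}^2
 \ge\exp\Bigl(\frac2{\abs J}\int_J\log\abs{\Tr V}\Bigr)
 \ge e^{-C\sqrt\Lambda/\abs J}\norm v^2 .
\]
Finally, $\abs J^{-1}\le e^{\sqrt\Lambda/\abs J}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:heat}: observability of the heat equation}
\label{sec:heat}

We apply Proposition~\ref{prop:global}, with $s_0=1$ and a fixed $s_1>1$, to the heat flow at a complex time. Subharmonicity moves the logarithmic bound to real times and gives the interpolation inequality of Proposition~\ref{prop:step}. The theorem follows by iterating it.

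\begin{proposition}\label{prop:step}
For each $\kappa\in(0,1]$ there is $\theta\in(0,1)$ with the following property. If $0<L\le1$ and $E\subset\partial\M\times(L/2,L)$ is measurable with $\abs E\ge\kappa L$, then every solution $u(t)=e^{-tA}f$ satisfies
\[
 \norm{u(L)}\le e^{1/L}\Bigl(\int_E\abs{\Tr u}\Bigr)^{\theta}\norm f^{1-\theta}.
\]
\end{proposition}

\begin{proof}
Assume $f\ne0$, so that $u(L)\ne0$, and set
\[
 \N=\frac1L+\log\frac{\norm f}{\norm{u(L)}}\ge1.
\]
The map $z\mapsto e^{-zA}f$ is holomorphic from $\{\operatorname{Re}z>0\}$ to $\mathcal H$, and
\begin{equation}\label{eq:gauss}
 \norm{e^{-zA}f}_*\le\sup_{\lambda\ge0}e^{s_1\sqrt\lambda-\lambda\operatorname{Re}z}\norm f
 =e^{s_1^2/(4\operatorname{Re}z)}\norm f .
\end{equation}
By \eqref{eq:sup}, $\Tr$ is bounded from $\mathcal H$ to $C(\partial\M)$. Thus $G(x,z)=(\Tr e^{-zA}f)(x)$ is holomorphic in $z$, and for a suitable $C_3>0$,
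\[
 \abs{G(x,z)}\le H:=e^{C_3/L}\norm f\qquad\text{when }\operatorname{Re}z\ge L/4 .
\]

Let $\zeta=(1+i)L$, $D=\{\abs{z-\zeta}\le L/2\}$ and $G^*(x)=\max_D\abs{G(x,\cdot)}$. Take $v=e^{-\zeta A}f$, for which $\norm v=\norm{u(L)}$. The series $V(\cdot,s)=\sum_js^{2j}A^jv/(2j)!$ converges in $\mathcal H$. Cauchy's estimates and $(2j)!\ge(j!)^2$ therefore give, for $\abs s<1$,
\begin{equation}\label{eq:series}
 \abs{\Tr V(x,s)}
 =\Bigl|\sum_{j\ge0}\frac{(-s^2)^j}{(2j)!}\,\partial_z^jG(x,\zeta)\Bigr|
 \le e^{2/L}G^*(x).
\end{equation}
Hence $\log(H/G^*)\le C\N+\log^+(\norm v/\abs{\Tr V})$ on $\partial\M\times(-1,1)$. By Proposition~\ref{prop:global} and \eqref{eq:gauss},
\begin{equation}\label{eq:Gstar}
 \int_{\partial\M}\log\frac H{G^*}\dd S_g\le C\N .
\end{equation}

Fix $x$ with $G^*(x)>0$. The function $\log(H/\abs{G(x,\cdot)})$ is nonnegative and superharmonic in the quadrant $\{\operatorname{Re}z>L/4,\ \operatorname{Im}z>0\}$, and lower semicontinuous up to the boundary. It therefore dominates the Poisson integral of its boundary values. By compactness and scaling, the Poisson kernel is at least $c/L$ for $z\in D$ and $t\in[L/2,L]$, with an absolute $c>0$. At a point of $D$ where $G^*(x)$ is attained, this gives
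\[
 \frac cL\int_{L/2}^L\log\frac H{\abs{G(x,t)}}\dd t\le\log\frac H{G^*(x)} .
\]
Integrate in $x$ and use \eqref{eq:Gstar}. Since the integrand is nonnegative and $G=\Tr u$ at real times,
\[
 \int_E\log\frac H{\abs{\Tr u}}\le CL\N .
\]
Jensen's inequality and the bound $\kappa L\ge e^{-1/(\kappa L)}\ge e^{-\N/\kappa}$ now give
\[
 \int_E\abs{\Tr u}\ge\kappa L\,He^{-C\N/\kappa}\ge\norm fe^{-\N/\theta},
 \qquad\theta=\frac\kappa{C+1}.
\]
Raise this to the power $\theta$ and insert the definition of $\N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:heat}]
Let $\sigma(t)$ be the surface measure of $\{x:(x,t)\in J\}$. Choose a Lebesgue point $\ell\in(0,T)$ of $\sigma$ with $\sigma(\ell)>0$. Let $\theta$ correspond to $\kappa=\min\{1,\sigma(\ell)/4\}$ in Proposition~\ref{prop:step}. For a small $\varepsilon<\min\{1,T-\ell\}$, put
\[
 \gamma=1-\theta/2,\qquad t_j=\ell+\varepsilon\gamma^j,\qquad
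 L_j=t_j-t_{j+1}=\varepsilon(1-\gamma)\gamma^j .
\]
The interval $I_j=(t_j-L_j/2,t_j)$ fills the fixed fraction $(1-\gamma)/2$ of $(\ell,t_j)$. If $\varepsilon$ is small enough, the mean of $\sigma$ over every $I_j$ is thus at least $\sigma(\ell)/2$. Consequently $\abs{J\cap(\partial\M\times I_j)}\ge\kappa L_j$.

Let $Y=\int_J\abs{\Tr u}$, which we may assume finite. Proposition~\ref{prop:step}, applied to $u(t_{j+1}+\cdot)$, gives
\[
 \norm{u(t_j)}\le e^{1/L_j}Y^\theta\norm{u(t_{j+1})}^{1-\theta},\qquad j\ge0 .
\]
The heat semigroup is contractive, so after $k$ iterations
\[
 \norm{u(T)}\le\norm{u(t_0)}
 \le\exp\Bigl(\sum_{j\ge0}\frac{(1-\theta)^j}{L_j}\Bigr)
 Y^{1-(1-\theta)^k}\norm{u_0}^{(1-\theta)^k}.
\]
The series converges because $1-\theta<\gamma$. Let $k\to\infty$.
\end{proof}

\section{Proof of Theorem~\ref{thm:loc}: regularity near the observation set only}
\label{sec:loc}

Regularity far from the observation set was used only to prove \eqref{eq:chain}. We check that hypothesis \eqref{eq:LR} can take its place.

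\begin{proof}[Proof of Theorem~\ref{thm:loc}]
Countably many compact pieces of regular boundary charts cover $\Gamma_0$. After shrinking $J$, we may thus assume $J\subset\Gamma\times(0,T)$, where $\Gamma\subset\partial\M$ is compact and lies in a connected coordinate neighborhood $\mathcal U$ in which the metric is Lipschitz. Fix a nonempty open $\omega\Subset\mathcal U\setminus\partial\M$, and take $s_0=1$ and $s_1=2C_\omega$.

Lemma~\ref{lem:chart} holds in $\mathcal U\times(-s_1,s_1)$, so \eqref{eq:sup} holds on $\Gamma\times(-1,1)$. Let $v$ be real with $\norm v_*=1$, and put $\varepsilon=\norm v_{L^2(\omega)}\le1$. The chain argument preceding \eqref{eq:chain}, run in $\mathcal U\times(-s_1,s_1)$, gives $\varepsilon\le Cm_p^\theta$ for each point $p$ of that set. Since $\norm{v-P_\Lambda v}\le2e^{-s_1\sqrt\Lambda}$, hypothesis \eqref{eq:LR} gives
\[
 \norm v\le Ce^{s_1\sqrt\Lambda/2}\bigl(\varepsilon+e^{-s_1\sqrt\Lambda}\bigr),
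 \qquad\Lambda\ge1 .
\]
Here $\varepsilon>0$, for otherwise $\Lambda\to\infty$ would give $v=0$. The choice $\sqrt\Lambda=1+s_1^{-1}\log(1/\varepsilon)$ yields $\norm v\le C\varepsilon^{1/2}\le Cm_p^{\theta/2}$, which is \eqref{eq:chain}.

Proposition~\ref{prop:global} therefore holds on $\Gamma\times(-1,1)$. Section~\ref{sec:heat} uses the geometry only through that proposition and \eqref{eq:sup}, so it applies with $\Gamma$ in place of $\partial\M$.
\end{proof}

\end{document}
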